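\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title[Volumes of foliated surfaces of bounded topology]{Well-ordering of volumes of foliated surfaces of bounded topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cN{{\mathcal{N}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cS{{\mathcal{S}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sF{{\mathscr{F}}}
\newcommand\sG{{\mathscr{G}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}

\begin{abstract}
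We show that the volumes of canonical models of foliated surfaces of general type form a well-ordered set once the topological Euler characteristic is bounded above. The set stays well ordered when all pullbacks of these foliations are added. As applications, we answer the well-ordering question of Hacon and Langer for plane foliations of arbitrary degree with a bounded number of dicritical divisors, and we bound their birational symmetries linearly in the volume.
\end{abstract}

\maketitle

\section{Introduction}
Volumes of log canonical surfaces with reduced boundary form a well-ordered set \cite{Ale94}. Hacon and Langer asked whether the same holds for canonical models of foliated surfaces of general type, and in particular whether there is a smallest volume. (See \cite[Question 4]{HL21} and \cite[\S3]{Cas21}.)

Several cases are known. For algebraically integrable foliations, the volumes are discrete when the genus of the leaves is fixed \cite{PS19,HJLL}, and well ordered for foliations birationally bounded by algebraically integrable families \cite{Fan25}. They are at least $1/15$ when the leaves are hyperelliptic \cite{LZ26}. Without integrability, there are lower bounds when $K_\sF$ has a section \cite{LT24,GHL26} or a fixed multiple of it moves (see \cite{Xu26}), and for the adjoint divisors $K_\sF+\epsilon K_X$ \cite{SS23}. The boundedness theorems of \cite{HL21,Che21,Pas24} fix the volume in advance.

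Here we answer the question for canonical models of bounded topology. We assume nothing about the leaves, the plurigenera or the index. Write $e$ for the topological Euler characteristic. (See Theorem~\ref{main}.)

\begin{thm}\label{intro_main}
Fix $c>0$. Consider the canonical models $(X,\sF)$ of general type with $e(X)\leq c$ or $K_\sF\cdot K_X\leq c$, together with all their pullbacks by dominant rational maps of surfaces. The volumes of these foliations form a well-ordered set. In particular, they have a positive lower bound depending only on $c$.
\end{thm}

The topology enters through the following inequality, which is an equality for Kodaira fibrations. (See Proposition~\ref{euler}.)

\begin{prop}\label{intro_euler}
Every canonical model $(X,\sF)$ of general type satisfies $K_\sF\cdot K_X\leq K_\sF^2+e(X)$.
\end{prop}

Our first application concerns the plane. Neither the degree nor the number or multiplicities of the singular points is restricted. (See Theorem~\ref{plane}.)

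\begin{thm}
Fix $k\geq 0$. The volumes of the foliations of general type on $\bP^2$ with at most $k$ dicritical divisors form a well-ordered set.
\end{thm}

The second is a bound $|\Bir(\sF)|\leq C\vol(\sF)$ when $e$ or $k$ is bounded. (See Theorem~\ref{aut}.) For these foliations it answers a question suggested in \cite{SS23} and stated in \cite[Question 1.1]{Xu26}.

We do not settle the question of Hacon and Langer in full. Our results show that along any strictly decreasing sequence of volumes both $e(X)$ and $K_\sF\cdot K_X$ must tend to infinity.

\section{Preliminaries}
The ground field is $\bC$. Surfaces are projective, except that canonical models are only compact complex spaces.

\subsection{Divisors on surfaces}
On normal surfaces we use Mumford's pullback and intersection product, and the Zariski decomposition of \cite{Sak84}. We need four standard facts.
\begin{enumerate}
\item[(D1)] If $A$, $B$, $P$ are nef, then $(A\cdot B)P^2\leq 2(A\cdot P)(B\cdot P)$.
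\item[(D2)] If $A$, $B$ are nef and $A^2>2A\cdot B$, then $A-B$ is big.
\item[(D3)] If $E\geq0$ has negative definite support and $L\cdot C\leq 0$ for every component $C$ of $E$, then $\vol(L+E)=\vol(L)$.
\item[(D4)] If $\Gamma$ is a normal crossing curve on a smooth surface $X$, then no invertible subsheaf of $\Omega_X^1(\log\Gamma)$ is big.
\end{enumerate}
The first three follow from the Hodge index theorem, Riemann--Roch and the negativity lemma. The last is the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV92}.

\subsection{Foliations on surfaces}
Our reference is \cite{Bru15}. A singular point of a foliation on a smooth surface is \emph{elementary} if the linear part of a local generator is not nilpotent. We then scale its eigenvalues to be $1$ and $\lambda$. The point is \emph{reduced} if moreover $\lambda\notin\bQ_{>0}$. We call $(X,\sF)$ reduced if $X$ is smooth and all singular points of $\sF$ are reduced. Reduced models exist by Seidenberg's theorem.

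Let $(X,\sF)$ be reduced. Any blow-up of it is reduced, with invariant exceptional curve. If $\tau:X'\to X$ is a generically finite morphism of smooth surfaces, then $K_{\tau^*\sF}-\tau^*K_\sF$ is effective. Thus $\vol(\sF):=\vol(K_\sF)$ is a birational invariant which does not decrease under pullback. It is at most the volume of the canonical divisor of the foliation on any other normal model. The foliation is \emph{of general type} if $\vol(\sF)>0$. In that case we always write
\[K_\sF=P+N\]
for the Zariski decomposition. The number $P\cdot K_X$ is also independent of the reduced model.

A curve $S$, possibly empty or disconnected, is \emph{transverse} if it is smooth, avoids the singular points of $\sF$, and is nowhere tangent to $\sF$. Then $K_\sF+S$ has degree zero on each component of $S$. On a reduced model, any reduced curve without invariant components becomes transverse after finitely many blow-ups.

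\begin{thm}[{\cite[Chapters 5 and 8]{Bru15}, \cite[III.2 and III.3]{McQ08}}]\label{chains}
Let $(X,\sF)$ be reduced and of general type. Every curve orthogonal to $P$ is invariant. By successively contracting invariant $(-1)$-curves, each containing at most two singular points of the foliation, one reaches a reduced model, called relatively minimal, with the following properties.

The coefficients of $N$ are less than one. Each connected component of $\Supp N$ is a Hirzebruch--Jung chain $C_1,\ldots,C_r$, with $K_\sF\cdot C_1=-1$ and $K_\sF\cdot C_j=0$ for $j>1$. The singular points of $\sF$ on the chain are its nodes and one further point of $C_r$.
\end{thm}

Contracting these chains gives the \emph{nef model}, which has cyclic quotient singularities. Contracting all curves orthogonal to $P$ gives the \emph{canonical model} $(X_c,\sF_c)$. We have $K_{\sF_c}^2=P^2$ and $K_{\sF_c}\cdot K_{X_c}=P\cdot K_X$.

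We use the classification of the remaining foliations in the following form.

\begin{thm}[{\cite[Chapters 7 and 9]{Bru15}, \cite{McQ08,Bru03}}]\label{special}
A foliated surface which is not of general type has a smooth model $(Y,\sG)$ on which one of the following holds.
\begin{enumerate}
\item There is a fibration whose general fiber $C$ has $K_\sG\cdot C\leq0$.
\item A positive multiple of $K_\sG$ is linearly equivalent to an effective divisor whose support is empty or negative definite.
\item There is a nonzero map $\cO_Y(K_\sG)\to\Omega^1_Y(\log\Gamma)$ for some normal crossing curve $\Gamma$.
\end{enumerate}
\end{thm}

The first case covers rational fibrations and Kodaira dimension one. The second covers Kodaira dimension zero, and the third covers Hilbert modular foliations. Each of the three conditions implies that $K_\sG$ is not big.

\subsection{Adjoint divisors}
\begin{thm}[{\cite[Theorems 1.4 and 5.3]{SS23}}]\label{SS}
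There are positive integers $s$, $m$, $C_0$ such that, for every reduced $(X,\sF)$ of general type, the system $|m(K_X+sK_\sF)|$ defines a birational map and $|\Bir(\sF)|\leq C_0\vol(K_X+sK_\sF)$.
\end{thm}

\subsection{Elementary singularities}
An elementary singular point is \emph{dicritical} if it is analytically given by $px\partial_x+qy\partial_y$ with $p$, $q$ coprime positive integers.

\begin{lem}\label{elementary}
Let $\sG$ be a foliation with elementary singularities on a smooth surface $Y$, and let $B$ be a transverse curve. Let $\tau:X\to Y$ be a generically finite morphism from a smooth surface, and put $\sF=\tau^*\sG$.
\begin{enumerate}
\item Away from the dicritical points, the union of $B$ with any invariant curve has normal crossings.
\item The non-invariant exceptional divisors over $Y$ are exactly the exceptional curves of the $(p,q)$-weighted blow-ups of the dicritical points. Such a curve has self-intersection $-1/pq$ on the weighted blow-up.
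\item The divisor $K_\sF-\tau^*(K_\sG+B)$ has coefficient at least $0$ along invariant curves and at least $-1$ along non-invariant curves.
\end{enumerate}
\end{lem}
\begin{proof}
An elementary point which is neither reduced nor dicritical has the Poincar\'e--Dulac form $(nx+y^n)\partial_x+y\partial_y$. It has a single separatrix, which is smooth, and its reduction has only invariant exceptional curves. A reduced point has at most two separatrices, which are smooth and transverse. This gives (1) and (2); see \cite[Chapter 1]{Bru15}.

For birational $\tau$, statement (3) says that $(\sG,B)$ is log canonical. At singular points this is \cite[Fact I.ii.4]{MP13}. Near $B=\{z=0\}$ it holds because the leafwise form $dz/z$ generates $K_\sG+B$. In general, a curve $E\subset X$ dominates a curve on a blow-up of $Y$, with some ramification index $r$. The ramification contributes $0$ to $K_\sF$ if $E$ is invariant and $r-1$ otherwise, so the bounds are preserved.
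\end{proof}

\subsection{Adding a transverse curve}
The negative part of a foliated pair is studied in detail in \cite[\S3]{Xu26}. We need a version with reduced boundary, and give a direct proof.

\begin{lem}\label{transverse}
Let $(X,\sF)$ be reduced and of general type, and let $S$ be a transverse curve. Then the negative part $N_S$ of $K_\sF+S$ satisfies $N_S\leq N$ and is disjoint from $S$.
\end{lem}
\begin{proof}
Let $\rho:X\to X_0$ be the morphism to the nef model. It contracts $N$, and all curves it contracts are invariant. Let $N'$ be the smallest effective $\rho$-exceptional $\bQ$-divisor for which $K_\sF+S-N'$ is $\rho$-nef. Since $P+S$ is $\rho$-nef, $N'\leq N$.

Let $h$ be a local equation of a Cartier multiple of $\rho(S)$ near a point $x\in X_0$. The leafwise logarithmic derivative of $\rho^*h$ has no pole along invariant curves. It is therefore a section of $K_\sF+S$ near $\rho^{-1}(x)$. Its residue along $S$ is a nonzero constant, so its zero divisor misses $S$. The non-exceptional part of this divisor is $\rho$-nef, so $N'$ is at most the exceptional part. Hence $N'$ is disjoint from $S$.

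The divisor $K_\sF+S-N'=P+(N-N')+S$ is $\rho$-nef and has degree zero on the components of $S$. So it is nef. It is orthogonal to the components of $N'$, and thus $N'=N_S$.
\end{proof}

\section{Well-ordering of volumes}

We first bound $P\cdot K_X$ by topology. For a curve $\Gamma\subset X$, let $X/\Gamma$ be the topological space obtained by collapsing each connected component of $\Gamma$ to its own point. Then $e(X/\Gamma)=e(X\setminus\Gamma)+b_0(\Gamma)$.

\begin{prop}\label{euler}
Let $(X,\sF)$ be reduced and of general type, and let $\Gamma$ be a reduced invariant curve, possibly empty. Then
\[P\cdot K_X\leq P^2+e(X/\Gamma).\]
\end{prop}
\begin{proof}
Let $C\not\subset\Gamma$ be a smooth rational invariant curve containing at most two singular points of $\sF$. It meets $\Gamma$ in at most two points. Its image in $X/\Gamma$ is thus a sphere, possibly with two points identified, and has Euler characteristic at least one. Hence $e(X/(\Gamma\cup C))\leq e(X/\Gamma)$.

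We apply this to each $(-1)$-curve in Theorem~\ref{chains} before contracting it, and then to each component of the chains. So we may assume that $X$ is relatively minimal and $\Supp N\subset\Gamma$.

Put $L=K_X-K_\sF+\Gamma$. The divisor $K_X-K_\sF$ is the conormal class of $\sF$, and $\Gamma$ is invariant with normal crossings. So the local $1$-forms defining $\sF$ give a map $\cO_X(L)\to\Omega_X^1(\log\Gamma)$ with isolated zeros. Counting them, as in the Baum--Bott formula, we get
\[0\leq c_2\big(\Omega_X^1(\log\Gamma)\otimes\cO_X(-L)\big)=e(X\setminus\Gamma)-L\cdot K_\sF.\]

On a chain $C_1,\ldots,C_r$ of $\Supp N$, adjunction gives
\begin{equation}\label{Lchain}
L\cdot C_j=-2+(\Gamma-C_j)\cdot C_j-K_\sF\cdot C_j.
\end{equation}
By Theorem~\ref{chains}, this equals $-1$ if $j=r$ and the chain is a connected component of $\Gamma$. Otherwise it equals $0$. The coefficients of $N$ are less than one, so $-L\cdot N\leq b_0(\Gamma)$. Therefore
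\[P\cdot K_X-P^2\leq P\cdot L=L\cdot K_\sF-L\cdot N\leq e(X\setminus\Gamma)+b_0(\Gamma).\qedhere\]
\end{proof}

Proposition~\ref{intro_euler} is the case where $\Gamma$ is the union of the curves orthogonal to $P$.

Next we bound the adjoint volume. The estimate must not involve division by $P^2$, for which we have no lower bound yet.

\begin{lem}\label{adjoint}
Let $(X,\sF)$ be reduced and of general type. If $u\geq0$ is an integer and $K_X+uK_\sF$ is big, then
\[\vol(K_X+uK_\sF)\leq 2(u+1)(P\cdot K_X+uP^2).\]
\end{lem}
\begin{proof}
Both sides are unchanged by blow-ups, so let $X$ be relatively minimal. Take $\Gamma=\Supp N$ and $L$ as above. By \eqref{Lchain} and (D3),
\[\vol(K_X+uK_\sF)\leq\vol\big(L+(u+1)K_\sF\big)=\vol\big(L+(u+1)P\big).\]
Let $A$ be the positive part of $L+(u+1)P$. By (D4), $L$ is not big, so neither is $A-(u+1)P$. Now (D2) gives
\[A^2\leq 2(u+1)A\cdot P\leq 2(u+1)\big(L+(u+1)P\big)\cdot P,\]
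and $L\cdot P=P\cdot K_X-P^2$.
\end{proof}

\begin{defn}\label{classes}
Fix $a,c>0$.
\begin{enumerate}
\item Let $\cS_c$ be the class of foliated surfaces of general type whose reduced models satisfy $P\cdot K_X\leq P^2+c$.
\item Let $\cN_a$ be the class of foliated surfaces having a reduced model $(X,\sF)$ and a morphism $\varphi:X\to\bP^3$ with two-dimensional image such that $aK_\sF-\varphi^*\cO(1)$ is pseudo-effective.
\end{enumerate}
\end{defn}

Members of $\cN_a$ have volume at least $1/a^2$. The class $\cN_a$ grows with $a$ and is closed under pullback by dominant rational maps of surfaces.

We record a foliation by its slope, so that it is determined by a subvariety. Let $x_0,\ldots,x_3$ and $w_1,w_2$ be coordinates on $\bP^3\times\bP^1$. Call an irreducible surface $Z\subset\bP^3\times\bP^1$ \emph{admissible} if $x_1/x_0$ and $x_2/x_0$ restrict to algebraically independent functions on $Z$. Such a surface carries the foliation defined by
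\[w_2\,d(x_1/x_0)-w_1\,d(x_2/x_0).\]
Degrees are taken with respect to $\cO(1,1)$.

Now let $(X,\sF)$ be reduced, let $\varphi:X\to\bP^3$ have two-dimensional image, and put $M=\varphi^*\cO(1)$. Choose general coordinates on $\bP^3$, and let $\partial$ be the derivative along $\sF$. The Wronskians
\[w_i=x_0\partial x_i-x_i\partial x_0\in H^0(X,K_\sF+2M),\qquad i=1,2,\]
are not both zero. After blowing up $X$ we obtain a morphism $\psi=(\varphi,[w_1:w_2])$, which we call the \emph{lift} of $\varphi$. Its image is admissible, and $\sF$ is the pullback of the foliation on the image. For $H=\psi^*\cO(1,1)$, the classes
\begin{equation}\label{lift}
H-M\qquad\text{and}\qquad K_\sF+3M-H
\end{equation}
are effective.

A sequence $t_n$ in an irreducible variety $T$ is \emph{generic} if each proper closed subset contains $t_n$ for only finitely many $n$. We may replace $T$ by a dense open subset of a finite cover, lifting the $t_n$ and discarding finitely many. The sequence stays generic. We refer to this as \emph{shrinking} $T$.

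\begin{lem}\label{family}
Let $Z_n$ be admissible surfaces, and let $\Delta_n\subset Z_n$ be curves, possibly empty, all of bounded degree. After passing to a subsequence, there are a smooth projective family of foliated surfaces with divisors $(Y_t,\sG_t,B_t)$ over an irreducible variety $T$, a family of morphisms $Y_t\to\bP^3\times\bP^1$, and a generic sequence $t_n$ with the following properties. We write $(Y_n,\sG_n,B_n)$ for the fiber over $t_n$, and $H$ for any pullback of $\cO(1,1)$.
\begin{enumerate}
\item $Y_n$ maps birationally onto $Z_n$, and $\sG_n$ is the induced foliation.
\item The singular points of $\sG_n$ are elementary, and their number is independent of $n$.
\item $B_n$ is transverse. It contains every non-invariant curve which is contracted by $Y_n\to Z_n$ or mapped into $\Delta_n$.
\item There are numbers $\epsilon_n\geq0$ tending to zero with this property. If $X\to Y_n$ is a generically finite morphism from a smooth surface and $S$ is the sum of the non-invariant curves it contracts, then $\epsilon_nH-S$ is pseudo-effective.
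\end{enumerate}
\end{lem}
\begin{proof}
The pairs $(Z_n,\Delta_n)$ give points of a finite union of products of Chow varieties. Let $T$ be minimal among the closed subsets containing infinitely many terms of this sequence. Then $T$ is irreducible and those terms form a generic sequence. The geometric generic fiber $Z$ is admissible.

The algebraic closure of $\bC(T)$ is abstractly isomorphic to $\bC$, so the results of Section 2 apply over it. Take a reduced model $Y\to Z$. Let $B$ be the sum of the non-invariant curves which are contracted or mapped into $\Delta$, and blow up until $B$ is transverse. After shrinking $T$, these data spread out to a family satisfying (1), (2) and (3). We may assume that the singular points form disjoint sections, with eigenvalues $1$ and $\lambda_j(t)$ for regular functions $\lambda_j$ on $T$.

A constant $\lambda_j$ does not lie in $\bQ_{>0}$. A non-constant $\lambda_j$ takes any given value at $t_n$ for only finitely many $n$. So if we set
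\[\epsilon_n^2=\sum\frac1{pq},\]
with the sum over the dicritical points of $\sG_n$, then $\epsilon_n\to0$.

Let $Y_n^+\to Y_n$ be the weighted blow-up of these points, with exceptional divisor $E$. If $E=0$, then $S=0$. Otherwise $(\epsilon_nH-E)^2=\epsilon_n^2(H^2-1)\geq0$ and $(\epsilon_nH-E)\cdot H>0$, so $\epsilon_nH-E$ is pseudo-effective. To prove (4) we may blow up $X$ so that it maps to $Y_n^+$. By Lemma~\ref{elementary}(2), every component of $S$ dominates a component of $E$. Thus $S$ is at most the pullback of $E$.
\end{proof}

The next proposition already gives the lower bound for the volume. It starts by turning a bound on an adjoint volume into a bounded family, as in the proof of \cite[Theorem 3.4]{Che21}; see also \cite{HL21,SS23}.

\begin{prop}\label{lower}
For all $c,V>0$ there is $a>0$ such that every member of $\cS_c$ of volume at most $V$ belongs to $\cN_a$.
\end{prop}
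\begin{proof}
Otherwise there are reduced $(X_n,\sF_n)\in\cS_c\setminus\cN_n$ of volume at most $V$. Resolve the birational map of Theorem~\ref{SS}. By a general projection we get a morphism $\varphi_n:X_n\to\bP^3$, birational onto its image, such that $m(K_{X_n}+sK_{\sF_n})-M$ is effective. Let $Z_n$ be the image of its lift. By \eqref{lift},
\[\deg Z_n=H^2\leq\vol(K_{\sF_n}+3M)\leq 9m^2\vol\big(K_{X_n}+(s+1)K_{\sF_n}\big).\]
This is bounded by Lemma~\ref{adjoint}. Apply Lemma~\ref{family} with $\Delta_n=\emptyset$. We may assume that $X_n\to Y_n$ is a birational morphism.

Suppose that the geometric generic fiber of the family is not of general type. It then has a model as in Theorem~\ref{special}. This model spreads out after shrinking $T$, along with the birational map and the fibration, linear equivalence or map of sheaves provided by that theorem. So for large $n$, the foliation $\sF_n$ has a smooth model on which its canonical divisor is not big. This is impossible.

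Hence the generic fiber is of general type. After shrinking $T$, there is an integer $a_0>0$ such that $a_0K_{\sG_n}-H$ is effective for all $n$. Let $S$ be the sum of the non-invariant curves contracted by $\tau:X_n\to Y_n$. By Lemma~\ref{elementary}(3), $K_{\sF_n}+S\geq\tau^*K_{\sG_n}$. Lemma~\ref{family}(4) now shows that
\[a_0K_{\sF_n}-(1-a_0\epsilon_n)H\]
is pseudo-effective. Thus $\sF_n\in\cN_{2a_0}$ for large $n$, a contradiction.
\end{proof}

Members of $\cN_a$ of bounded volume need not be birationally bounded, because they can be covers branched along invariant curves of arbitrarily large degree. We show that their volumes can still be approximated from above by a discrete set. Comparing volumes with a limiting model in a bounded family is an idea from \cite{Ale94,HMX14}.

\begin{thm}\label{key}
For every $a>0$, the volumes of the members of $\cN_a$ form a well-ordered set.
\end{thm}
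\begin{proof}
Suppose that $(X_n,\sF_n)\in\cN_a$ have strictly decreasing volumes $v_n$. Then $1/a^2\leq v_n\leq v_1$. We usually drop the index $n$, and \emph{bounded} means bounded independently of $n$. Let $\psi:X\to Z$ be the lift of the morphism in Definition~\ref{classes}, and put $b=3a+1$. By \eqref{lift}, $bK_\sF-H$ is pseudo-effective, and this stays true when we blow up $X$. So
\[\deg\psi\cdot\deg Z=H^2\leq b^2v_1.\]
Passing to a subsequence, we assume that $d=\deg\psi$ is constant. The proof has six steps.

\begin{enumerate}
\item Let $R$ be the sum of the non-invariant curves of $X$ which are not contracted by $\psi$ and along which $X$ ramifies over the normalization of $Z$.

\emph{Claim.} The degree of $\Delta=\psi(R)$ is bounded.

At a general point of $R$ the map to the normalization is $(u,t)\mapsto(u^r,t)$ with $r\geq2$, and $\sF$ is generated by $\partial_u$. So both Wronskians vanish on $R$, and
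\[P\cdot R\leq P\cdot(K_\sF+2M)\leq(2a+1)P^2.\]
Blow up until $R$ is transverse. By Lemma~\ref{transverse}, the divisor $Q=P+(N-N_R)+R$ is nef, and $N-N_R\geq0$. Since $P\cdot Q=P^2+P\cdot R$, we get from (D1) that
\[H\cdot R\leq H\cdot Q\leq\frac{2(H\cdot P)(Q\cdot P)}{P^2}\leq 2b(2a+2)v_1.\]

\item Apply Lemma~\ref{family} to $(Z_n,\Delta_n)$, obtaining $(Y,\sG,B)$. Let $\pi:X'\to Y$ be the normalization of $Y$ in $\bC(X)$. After blowing up, we have a morphism $\mu:X\to X'$, and $X$ also maps to the weighted blow-up $Y^+$ of the dicritical points. Let $\Sigma\subset X'$ be the preimage of these points, and put $D=\mu_*K_\sF$.

By the choice of $\Delta$ and $B$, every non-invariant branch curve of $\pi$ lies in $B$. Ramification along invariant curves does not change the canonical divisor of the foliation. Hence
\begin{equation}\label{RH}
D=\pi^*(K_\sG+B)-\pi^{-1}(B)_{\mathrm{red}}.
\end{equation}

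By Lemma~\ref{elementary}(1), the branch curve has normal crossings away from the dicritical points. So outside $\Sigma$ the map $\pi$ is locally a toric cover of a bidisc of degree at most $d$. In particular, $X'\setminus\Sigma$ has only cyclic quotient singularities of order at most $d$. Near $\Sigma$ we have $D=\pi^*K_\sG$. Therefore $d!\,D$ is Cartier, and so is $d!\,C$ for every curve $C$ disjoint from $\Sigma$.

\item \emph{Claim.} The number $v_n'=\vol(D)$ satisfies
\[v_n\leq v_n'\leq(1+b\epsilon_n)^2v_n.\]

Let $S$ be the sum of the non-invariant curves contracted by $\mu$. We may assume that it is transverse. By \eqref{RH} and Lemma~\ref{elementary}(3),
\begin{equation}\label{exc}
K_\sF+S=\mu^*D+G
\end{equation}
with $G$ effective and $\mu$-exceptional. So $v_n'=\vol(K_\sF+S)\geq v_n$. By Lemma~\ref{family}(4), $b\epsilon_nK_\sF-S$ is pseudo-effective. This gives the other inequality.

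\item Let $D=P'+N'$ be the Zariski decomposition, and let $C_1,\ldots,C_l$ be the components of $N'$.

\emph{Claim.} Each $C_i$ is invariant and disjoint from $\Sigma$.

By \eqref{exc}, the negative part of $K_\sF+S$ is $\mu^*N'+G$. By Lemma~\ref{transverse}, it is supported on invariant curves and misses $S$. If $N'$ passed through a point $x\in\Sigma$, the support of $\mu^*N'$ would contain all of $\mu^{-1}(x)$. But $\mu^{-1}(x)$ maps onto the exceptional curve of $Y^+$ over $\pi(x)$, since $\pi$ is finite and open. So it contains a component of $S$, a contradiction.

\item \emph{Claim.} The number $l$ and the numbers $\beta_i=-C_i^2$ are bounded.

Fix a relatively ample line bundle $A$ on the family of Lemma~\ref{family} such that $A-K_{Y_t}$ is ample on each fiber. Put $\alpha_i=\pi^*A\cdot C_i\geq1$ and
\[A'=\pi^*A+\sum_i\frac{\alpha_i}{\beta_i}C_i.\]
Then $A'^2\geq\sum_i\alpha_i^2/\beta_i$. By \eqref{RH},
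\[0\leq A'\cdot P'=\pi^*A\cdot P'\leq\pi^*A\cdot D\leq d\,A\cdot(K_\sG+B),\]
and the last number is constant in the family. As $P'^2\geq1/a^2$, the Hodge index theorem shows that $\sum_i\alpha_i^2/\beta_i$ is bounded.

It remains to bound $\beta_i/\alpha_i$. Write $C=C_i$ and $\overline C=\pi(C)$. Let $\delta$ be the degree of $C\to\overline C$, so that $\alpha_i=\delta A\cdot\overline C$. Write $\pi^*\overline C=rC+\Theta$, where $r\geq1$ and $C$ is not a component of $\Theta$. By adjunction,
\[-\delta\,\overline C^2\leq\delta(2+K_Y\cdot\overline C)\leq3\alpha_i.\]

By step (4), $\overline C$ is invariant and avoids the dicritical points. So its union with the branch curve has normal crossings along $\overline C$. In each local toric cover, the preimage of a branch of $\overline C$ is irreducible. Hence $C$ meets $\Theta$ only over nodes of $\overline C$. The contribution over one node is at most the intersection number of the pullbacks of its two branches, which is $d$. The nodes are singular points of $\sG$, whose number $\sigma$ is constant. Thus
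\[\beta_i\leq-rC^2=\Theta\cdot C-\delta\,\overline C^2\leq(d\sigma+3)\alpha_i.\]
It follows that $\sum_i\alpha_i$ is bounded. This bounds $l$ and the $\beta_i$.

\item Let $W$ be the positive definite matrix $(-C_i\cdot C_j)$, and let $\mathbf u$ be the vector $(D\cdot C_i)$. Then
\[v_n'=D^2-N'^2=D^2+\mathbf u^{\mathsf T}W^{-1}\mathbf u.\]
By steps (2) and (4), the number $D^2$ and the entries of $W$ and $\mathbf u$ lie in $\frac1{d!}\bZ$. By step (5), the size of $W$ is bounded, and so is $\det W\leq\prod_i\beta_i$. Hence there is an integer $I>0$ with $v_n'\in\frac1I\bZ$ for all $n$.

By step (3), $v_n'$ converges to $v=\lim v_n$. So $v_n'=v<v_n$ for large $n$. This contradicts $v_n\leq v_n'$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{main}
Fix $c>0$. The volumes of the members of $\cS_c$ and of all their pullbacks by dominant rational maps of surfaces form a well-ordered set.
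\end{thm}
\begin{proof}
It is enough to treat volumes at most $V$, for any given $V$. If a pullback of $\sF\in\cS_c$ has volume at most $V$, then so does $\sF$. By Proposition~\ref{lower}, $\sF$ belongs to $\cN_a$ for some $a$ depending only on $c$ and $V$. So does the pullback, and Theorem~\ref{key} applies.
\end{proof}

A canonical model with $K_\sF\cdot K_X\leq c$ belongs to $\cS_c$ by definition. One with $e(X)\leq c$ belongs to $\cS_c$ by Proposition~\ref{intro_euler}. This proves Theorem~\ref{intro_main}.

\section{Applications}

Let $\sF$ be a foliation with arbitrary singularities on a smooth surface $Y$. Its \emph{dicritical divisors} are the non-invariant exceptional curves of a reduction of singularities $X\to Y$. Their number $k(\sF)$ does not depend on the reduction.

\begin{thm}\label{plane}
Fix $c>0$. Every foliation of general type on a smooth surface $Y$ with $e(Y)+k(\sF)\leq c$ belongs to $\cS_c$. Hence the volumes of these foliations and of their pullbacks form a well-ordered set. This applies to all foliations of general type on $\bP^2$ with $k(\sF)\leq c-3$.
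\end{thm}
\begin{proof}
Let $\Gamma$ be the union of the invariant exceptional curves of $X\to Y$, and let $r$ be their number. Then $e(X)=e(Y)+k(\sF)+r$. The connected components of $\Gamma$ are trees of smooth rational curves, so collapsing them lowers the Euler characteristic by $r$. Thus $e(X/\Gamma)=e(Y)+k(\sF)$. We conclude by Proposition~\ref{euler} and Theorem~\ref{main}.
\end{proof}

The bound of Spicer and Svaldi on birational symmetries can now be stated without $K_X$.

\begin{thm}\label{aut}
There is an absolute constant $C_1$ such that every $\sF\in\cS_c$ satisfies $|\Bir(\sF)|\leq C_1(\vol(\sF)+c)$. Moreover, for each $c>0$ there is a constant $C(c)$ such that every $\sF\in\cS_c$ satisfies
\[|\Bir(\sF)|\leq C(c)\vol(\sF).\]
\end{thm}
\begin{proof}
Theorem~\ref{SS} and Lemma~\ref{adjoint} give
\[|\Bir(\sF)|\leq2C_0(s+1)\big((s+1)\vol(\sF)+c\big).\]
By Theorem~\ref{main}, $\vol(\sF)$ has a positive lower bound depending only on $c$.
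\end{proof}

\begin{rmk}
\begin{enumerate}
\item The sets above are not discrete in general. For odd $n\geq5$, let $\sF_n$ be the plane foliation with first integral
\[f=\frac{x-1+y^2}{(x-1)x^n}.\]
The pencil has four base points, each with one dicritical divisor. Its members are the curves $y^2=(fx^n-1)(x-1)$. After the base change $f=t^n$, they are double covers of the line with coordinate $z=tx$, branched at $z^n=1$ and $z=t$. At most two branch points collide in any fiber. So the modular invariant $\kappa$ of this family is twice the square of the class of bidegree $(\frac{n-3}2,\frac12)$ on $\bP^1\times\bP^1$, namely $n-3$. The volume equals $\kappa$ by \cite[Theorem 1.2]{LT24}, and $\kappa$ is multiplied by the degree under base change. Hence $\vol(\sF_n)=1-3/n$.

\item The statement about pullbacks in Theorem~\ref{main} covers foliations lying in no single class $\cS_c$. Take a non-isotrivial fibration of genus at least two, and make a double base change branched at many smooth fibers. The volume is doubled, while $P\cdot K_X$ grows linearly with the number of these fibers.

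\item The proof of Proposition~\ref{lower} uses Noetherian induction. It gives no explicit value for the smallest volume in $\cS_c$ or for $C(c)$.
\end{enumerate}
\end{rmk}

\end{document}
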